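\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\G}{{\cal G}}
\newcommand{\ii}{{\rm i}}
\newcommand{\e}{{\rm e}}
\newcommand{\td}{{\rm td}}
\newcommand{\ecl}{{\rm ecl}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\begin{document}
\title{How Many Tones Does It Take to Hear the Shape of a Graph?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that, for almost every choice of the bond lengths, a connected simple quantum graph with $B$ bonds is determined by {\it any} $B+1$ of its distinct positive eigenvalues. Their positions in the spectrum need not be known. The graph is compared with all simple graphs of at most $B$ bonds, with arbitrary lengths. The result holds for Neumann conditions and, from five vertices on, for properly connecting vertex conditions taken from any countable list. It is optimal: $B$ eigenvalues given in this way never suffice. We also treat Neumann graphs with leads to infinity, for which $\lfloor B/2\rfloor+1$ complex resonances determine both the compact part and the placement of the leads.
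\end{abstract}

\section{Background and notations}

Kac \cite{Kac} asked whether the frequencies of a vibrating body fix its geometry. For quantum graphs the answer is negative in general. Gutkin and Smilansky \cite{GS} showed that it becomes positive for simple graphs with rationally independent bond lengths and properly connecting vertex conditions. Their argument rests on the trace formula. It was extended to Neumann graphs with loops and parallel bonds \cite{KN}, to the spectral shift function \cite{KPS}, and to certain rationally dependent lengths \cite{Now}; see \cite{Kur} for a survey. These theorems take infinitely many data as input, and they compare the graph only with graphs whose lengths obey similar arithmetic restrictions.

Less is known about finite data. Under a priori bounds, finitely many eigenvalues give the Euler characteristic \cite{Law,LS}. The work closest to ours is that of Alon \cite{Alon}. He proved that, with explicit exceptions, two different Neumann graphs carrying {\it the same} generic lengths have no common non-zero eigenvalue. In the inverse problem, however, the second graph is free to adjust its lengths to the data.

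Here we find exactly how far this freedom goes. A graph with $B'$ bonds can be tuned to reproduce any $B'$ eigenvalues of a generic graph, but it cannot reproduce one more without reproducing all of them. The infinite spectrum in \cite{GS} can therefore be replaced by $B+1$ numbers, and no assumption on the lengths of the competing graph is needed. In exchange, we exclude a larger set of lengths than \cite{GS} does, though still one of measure zero. The results concern exact data, and we make no claim about stability.

In place of the trace formula we use two tools. One is the irreducibility of the secular polynomial. For Neumann graphs it is due to Kurasov and Sarnak (see \cite{Kur,Alon}), and we prove the version needed here. The other is Ax's transcendence theorem \cite{Ax}, in the form given by Kirby \cite{Kir}. Counting transcendence degrees at common zeros of exponential sums is the method of \cite{DMT}, where Schanuel's conjecture is assumed; Ax's theorem is applied to such zeros in \cite{Str}. The use of exponentially transcendental parameters to obtain unconditional statements follows \cite{BKW}.

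\medskip

Let $\G$ be a finite graph without isolated vertices. Its $B$ bonds have lengths $L=(L_1,\dots,L_B)$, with sum ${\cal L}$, and $v_i$ is the valence of the vertex $i$. The graph is {\it simple} if it has neither loops nor parallel bonds. Each bond gives two directed bonds, $d$ and $\hat d$. Primed symbols always refer to a second graph $\G'$.

As in \cite{GS,KS99}, each vertex carries a unitary scattering matrix $\sigma^{(i)}$. It is either constant or derived from self-adjoint matching conditions \cite{KoS}, in which case $\sigma^{(i)}(k)$ is a fixed rational function of $k$ and $\sigma^{(i)}(1)$. The bonds may carry magnetic phases $\e^{\ii\phi_d}$, with $\phi_{\hat d}=-\phi_d$, which we hold fixed when the lengths vary. These phases and the entries of the $\sigma^{(i)}(1)$ are the {\it parameters} of $\G$.

The graph is {\it properly connecting} if no entry of any $\sigma^{(i)}$ vanishes identically in $k$. We call it {\it standard} if it has no magnetic phases, no vertex of valence two, and Neumann conditions $\sigma^{(i)}_{d,d'}=2/v_i-\delta_{d',\hat d}$, except that vertices of valence one may be Dirichlet ($\sigma=-1$). Standard graphs are properly connecting.

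Put $U_{d,d'}(k)=\e^{\ii\phi_d}\sigma^{(i)}_{d,d'}(k)$ if $d$ follows $d'$ at $i$, and $U_{d,d'}=0$ otherwise. Let $Z$ be diagonal, with the entry $z_b$ for both directions of the bond $b$. The {\it secular polynomial} and the secular equation are
\begin{equation}
P(t;z)=\det\bigl(I-ZU(t)\bigr),\qquad P(k;\e^{\ii kL})=0 .
\label{sec}
\end{equation}
The positive solutions $k$ are the {\it wavenumbers}, and their squares are the positive eigenvalues. Exponentials and products of vectors are taken coordinatewise, while $w^q=\prod_l w_l^{q_l}$ for an integer vector $q$.

The degree of $P$ in each $z_b$ is at most two. For a simple graph, the expansion of the determinant in cycles of directed bonds gives
\begin{equation}
P=1-\sum_b c_bz_b^2+(\mbox{terms of total degree}\ge3),\qquad c_b=U_{d,\hat d}\,U_{\hat d,d}.
\label{low}
\end{equation}
If all variables except $z_a,z_b$ are set to zero, $P$ becomes
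\begin{equation}
(1-c_az_a^2)(1-c_bz_b^2)-c_{ab}\,z_a^2z_b^2 .
\label{plane}
\end{equation}
Here $c_{ab}=0$ if $a$ and $b$ have no common vertex. If they are adjacent, $c_{ab}$ is the product of the four entries of $U$ along the orbit that runs back and forth on $a$ and then on $b$. For a properly connecting graph, the $c_b$ and the $c_{ab}$ of adjacent bonds are non-zero rational functions of $t$.

To compare graphs with different lengths we use the ring ${\cal A}$ of finite formal sums $\sum_\lambda f_\lambda(t)T^\lambda$, where $\lambda\in\R$ and $f_\lambda\in\C(t)$. The $\lambda$ with $f_\lambda\neq0$ are the {\it exponents} of the sum. Define
\[
\Phi=P(t;T^{L_1},\dots,T^{L_B})\in{\cal A}.
\]
Its lowest term is $1$. Any finitely many elements of ${\cal A}$ are Laurent polynomials in variables $w_l=T^{y_l}$, with $y_1,\dots,y_r$ rationally independent. If the $L_b$ are rationally independent, we can arrange that $L_b=ny_b$ for $b\le B$ and some integer $n\ge1$. Such a $y$ will be called {\it adapted}.

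\medskip

It remains to say which lengths are generic. For $A\subset\C$, consider square systems of equations built from the unknowns and from $A\cup\Z$ by addition, multiplication and exponentiation. Let $\ecl(A)$ consist of the coordinates of their solutions with non-zero Jacobian. This is an algebraically closed field, it is closed under $\exp$, and it is countable when $A$ is.

Fix a countable set $A$ containing the parameters of $\G$, together with those of any countable list of vertex conditions and phases that we wish to allow for $\G'$. Put $K=\ecl(A)$. The lengths are {\it generic} if
\begin{equation}
L_b\notin\ecl\bigl(K\cup\{L_1,\dots,L_{b-1}\}\bigr),\qquad b=1,\dots,B .
\label{gen}
\end{equation}
Each successive length thus has to avoid only a countable set. The non-generic vectors form a Borel set, being a countable union of projections of $\sigma$-compact sets. By Fubini's theorem, {\it almost every $L$ is generic}. Generic lengths are algebraically independent over $K$.

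Write $\td$ for transcendence degree. For a $\Q$-subspace $W\subset\C$, write $\dim(W/K)$ for $\dim_\Q(W+K)/K$. Theorems 1.1 and 1.2 of \cite{Kir} state that $\ecl$ is a pregeometry and that every finite tuple $x$ of complex numbers satisfies
\[
\td\bigl(K(x,\e^x)/K\bigr)-\dim({\rm span}_\Q\,x/K)\ \ge\ g ,
\]
where $g$ is the size of a maximal subtuple that is independent in the sense of (\ref{gen}). Let $x$ consist of the $L_b$ and a basis of $\ii W$, so that $g\ge B$. Since $\e^K\subset K$, the numbers $\e^{L_b}$ add no more to the transcendence degree than the $L_b$ add to the linear dimension. Hence, for generic $L$ and every finite-dimensional $W$,
\begin{equation}
\td\bigl(K(L,W,\e^{\ii W})/K\bigr)\ \ge\ B+\dim(W/K).
\label{ax}
\end{equation}

\section{Hearing the shape from $B+1$ eigenvalues}

Throughout this section $\G$ is connected, simple and properly connecting, with $B\ge2$ bonds and generic lengths.

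\medskip
\noindent{\it Theorem 1:} Suppose that some $B+1$ distinct wavenumbers of $\G$ are also wavenumbers of $\G'$. Then there is an isomorphism between $\G$ and $\G'$ which preserves the bond lengths, provided that

\noindent -- $\G'$ is simple, properly connecting, and has at most $B$ bonds,

\noindent -- the parameters of $\G'$ lie in $K$ (as they do if $\G'$ is standard),

\noindent -- $\G$ has at least five vertices, or both graphs are standard.
\medskip

The idea is to count unknowns and equations. The lengths of $\G'$ are $B'$ unknowns. Each common wavenumber adds one unknown and two equations, so there should be at most $B'$ common wavenumbers. Inequality (\ref{ax}) justifies this count, except for the effect of rational relations among the phases $k_jL_b$ and $k_jL'_e$. Such relations can occur, since $\G'$ is arbitrary. We show that whenever they make an equation redundant, they use up a corresponding amount of freedom in the lengths. The count can then fail only if $\Phi$ divides $\Phi'$, and in that case the graph can be read off from (\ref{low}) and (\ref{plane}).

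The proof has six steps, none of which uses unitarity. By a {\it zero} we mean a complex solution $k\ne0$ of (\ref{sec}) which is not a pole of $U$.

\medskip
\noindent{\it i) Irreducibility.} Let $t$ be an indeterminate, or a complex number outside $K$. The coefficients $c_b$, and $c_{ab}$ for adjacent bonds, are then finite and non-zero. We claim that $P(t;w_1^n,\dots,w_B^n)$ is irreducible for every $n\ge1$, over any field containing its coefficients.

We may take the field to be algebraically closed. Suppose that the polynomial equals $Q_1Q_2$, with $Q_1(0)=Q_2(0)=1$. The degrees of the factors in $w_b$ add up to $2n$. So do the degrees of their restrictions to the $w_b$ axis, whose product is $1-c_bw_b^{2n}$. Therefore a factor which is constant on that axis does not depend on $w_b$ at all.

For adjacent $a,b$, the restriction (\ref{plane}) reads
\[
(1-c_aw_a^{2n})-\bigl[c_b-(c_ac_b-c_{ab})w_a^{2n}\bigr]w_b^{2n}.
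\]
The roots of $1-c_aw_a^{2n}$ are simple, and at each of them the square bracket equals $c_{ab}/c_a\ne0$. By Eisenstein's criterion and Gauss's lemma, this restriction is irreducible. One of $Q_1,Q_2$ is thus independent of both $w_a$ and $w_b$, and the other depends on both. Since $\G$ is connected, the same factor is singled out by every adjacent pair, and that factor is constant.

Passing to an adapted $y$, we see that $\Phi$ is irreducible in ${\cal A}$. For this the lengths need only be rationally independent.

\medskip
\noindent{\it ii) A single zero.} Let $k$ be a zero and $\zeta=\e^{\ii kL}$. Then
\begin{equation}
k\notin K,\qquad \td\bigl(K(L,k,\zeta)/K(L,k)\bigr)=B-1 .
\label{one}
\end{equation}
Indeed, the secular equation bounds this degree by $B-1$. Apply (\ref{ax}) to the span $W$ of the $kL_b$. If $W\cap K=0$, we get $\td(K(L,k,\zeta)/K)\ge2B$, which gives both claims. Otherwise $k=c/(q\cdot L)$ with non-zero $c\in K$ and $q\in\Q^B$, so $k\in K(L)\setminus K$. The algebraic independence of the lengths shows that $W\cap K$ is one-dimensional. Hence $\td(K(L,\zeta)/K)\ge2B-1$, and (\ref{one}) follows again.

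By (\ref{one}) and {\it i)}, every polynomial over $K(k)$ which vanishes at $\zeta$ is a multiple of $P(k;z)$. If its degree in each variable is at most two, it is a constant multiple. In particular, {\it no non-empty proper subsum of the terms of $P(k;\zeta)$ vanishes}.

We shall use this as follows. Let $y$ be adapted, let $\omega=\e^{\ii ky}$, and let $E\supset K(k)$ be a subfield of $\C$. Let $R\subset\Z^r$ be a subgroup of rank $s$, with $\Z^r/R$ torsion free, such that $\omega^q\in E$ for all $q\in R$. Then
\begin{equation}
\begin{array}{l}
\td(E(\omega)/E)\le r-s,\ \mbox{and equality implies}\\
\mbox{that $R$ contains the first $B$ unit vectors.}
\end{array}
\label{split}
\end{equation}
To see this, extend a basis of $R$ to a basis of $\Z^r$. The $r-s$ additional monomials in $\omega$ generate $E(\omega)$, which gives the bound. If equality holds, they are algebraically independent over $E$. The equation $P(k;\omega_1^n,\dots,\omega_B^n)=0$ then splits into one equation for each class of exponents modulo $R$. As no proper subsum vanishes, all exponents lie in the class of $0$. By (\ref{low}) they include $2n$ times each of the first $B$ unit vectors, which proves (\ref{split}).

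\medskip
\noindent{\it iii) Several zeros.} Let $k_1,\dots,k_m$ be zeros, no two of them equal up to sign, and put $\zeta_j=\e^{\ii k_jL}$. We claim that the $k_j$ and the $L_b$ are algebraically independent over $K$, and that $\zeta_1,\dots,\zeta_m$ have transcendence degree $m(B-1)$ over $K(L,k_1,\dots,k_m)$.

Assume this for $m-1$ zeros, the case of none being trivial. Write $k=k_m$ and $\zeta=\zeta_m$. Let $E$ be the algebraic closure of $K(L,k_j,\zeta_j:j<m)$, and let $W$ be the span of the $k_jL_b$ with $j<m$. Then $\td(E/K)=mB$ and $\dim(W/K)=(m-1)B$. Let $s$ be the rank of
\[
R=\{q\in\Z^B:\ k\,q\cdot L\in W+K\}.
\]
Adding the $kL_b$ to $W$ and applying (\ref{ax}), we find
\[
\td\bigl(E(k,\zeta)/E\bigr)\ge B-s .
\]
If $s=0$, this forces $k$ to be transcendental over $E$ and $\zeta$ to have degree $B-1$ over $E(k)$, which is the claim. It remains to exclude $s>0$.

If $s>0$ then $k\in E$, and (\ref{split}) with $y=L$ gives $R=\Z^B$. Thus
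\[
kL_b=g_b,\qquad g_b=\gamma_b+\sum_{j<m}k_j\,\ell_{jb}(L),
\]
with $\gamma_b\in K$ and rational linear forms $\ell_{jb}$. For $a\ne b$, the equality $L_ag_b=L_bg_a$ is a polynomial identity in algebraically independent quantities. So $L_b$ divides $g_b$, and
\[
k=\sum_{j<m}a_jk_j,\qquad a_j\in\Q .
\]

As $k\neq0$, we may assume that $a_1=\mu/\nu\ne0$, with integers $\mu$ and $\nu>0$. Put $\xi=\e^{\ii k_1L/\nu}$ and $\eta=\e^{\ii(k-a_1k_1)L}$, so that $\zeta_1=\xi^\nu$ and $\zeta=\eta\,\xi^\mu$ coordinatewise. Let $E_*$ be the algebraic closure of $K(L,k_1,\dots,k_{m-1},\zeta_2,\dots,\zeta_{m-1})$. It contains $k$ and the $\eta_b$, and $\xi$ has transcendence degree $B-1$ over it. The Laurent polynomials
\[
P(k_1;w_1^\nu,\dots,w_B^\nu),\qquad P(k;\eta_1w_1^\mu,\dots,\eta_Bw_B^\mu)
\]
are irreducible over $E_*$ by {\it i)}, and both vanish at $\xi$. Their ratio is therefore a constant times a monomial.

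Comparing the ranges of the powers of $w_1$ gives $a_1=\pm1$. Moreover, ratios of non-zero coefficients of the first polynomial lie in $K(k_1)$, while the second has the coefficients $1$ and $-c_b(k)\eta_b^2$. Hence $\eta$ is algebraic over $K(k_1,\dots,k_{m-1})$. If some $a_j$ with $j\ge2$ were non-zero, $\zeta_j$ would be algebraic over this field together with the other $\zeta_l$, $l<m$. That contradicts the induction hypothesis. So $k=\pm k_1$, which was excluded.

\medskip
\noindent{\it iv) Counting common zeros.} In this step $\G'$ is an arbitrary graph. Let $K'$ be generated over $K$ by its parameters, and let $\tau=\td(K'/K)$. Let $k_1,\dots,k_m$ be common zeros of the two graphs, no two equal up to sign. We prove that
\begin{equation}
m>B'+\tau\quad\Longrightarrow\quad\Phi\ \mbox{divides}\ \Phi'\ \mbox{in}\ {\cal A}.
\label{count}
\end{equation}

Choose an adapted basis $y_1,\dots,y_r$ of $Y={\rm span}_\Q(L,L')$ in which all the lengths have integer coordinates. Then $r\le B+B'$. The sums $\Phi,\Phi'$ become Laurent polynomials $p,p'$ over $K'(t)$. Suppose that $p$ does not divide $p'$. Define
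\[
\omega_j=\e^{\ii k_jy},\qquad F_j=K(k_1,\dots,k_j),\qquad W_j=k_1Y+\dots+k_jY,
\]
\[
R_j=\{q\in\Z^r:\ k_j\,q\cdot y\in W_{j-1}+K\},
\]
with $F_0=K$ and $W_0=0$. If $s_j$ is the rank of $R_j$, then
\begin{equation}
\dim(W_m/K)=\sum_j(r-s_j).
\label{lin}
\end{equation}

First we measure how these relations restrict the lengths. Let $N_j\subset\C$ be the $F_j$-span of $1,y_1,\dots,y_r$. Let $h_j$ be the dimension of the $F_{j-1}$-span of $\{q\cdot y:q\in R_j\}$, and let $u_1,\dots,u_{h_j}$ be a basis of that span. Both $u_l$ and $k_ju_l$ lie in $N_{j-1}$. The elements
\[
k_j\otimes u_l-1\otimes k_ju_l\ \in\ F_j\otimes_{F_{j-1}}N_{j-1}
\]
thus belong to the kernel of the multiplication map onto $N_j$. They are linearly independent over $F_j$. Indeed, in a basis of $N_{j-1}$ extending the $u_l$, one minor of their coordinate matrix is a monic polynomial of degree $h_j$ in $k_j$, and $k_j$ is transcendental over $F_{j-1}$ by {\it iii)}. Therefore
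\[
\dim_{F_j}N_j\le\dim_{F_{j-1}}N_{j-1}-h_j .
\]
Since $\dim_KN_0\le r+1$ and $1\in N_m$, it follows that
\begin{equation}
\td\bigl(F_m(y)/F_m\bigr)\le r-\sum_jh_j .
\label{len}
\end{equation}

Next we treat the exponentials. Let $E_j$ be the algebraic closure of the field $K'(k_1,\dots,k_m,y,\omega_1,\dots,\omega_j)$. For $q\in R_j$ we have $\omega_j^q\in E_{j-1}$. By (\ref{split}),
\begin{equation}
\td(E_j/E_{j-1})=r-s_j-\varepsilon_j,\qquad \varepsilon_j\ge0 .
\label{exp}
\end{equation}
There are three cases.

\noindent (a) $s_j>0$ and $\varepsilon_j>0$. Then $h_j\ge1$, so $h_j+\varepsilon_j\ge2$.

\noindent (b) $s_j>0$ and $\varepsilon_j=0$. By (\ref{split}), the numbers $L_b/n$ are among the $q\cdot y$ with $q\in R_j$. By {\it iii)} they are linearly independent over $F_{j-1}$, so $h_j\ge B\ge2$.

\noindent (c) $s_j=0$. The equation $p(k_j;\omega_j)=0$ gives $\varepsilon_j\ge1$. If $k_j$ is transcendental over $K'$, then $p(k_j;\cdot)$ is irreducible and does not divide $p'(k_j;\cdot)$. Both vanish at $\omega_j$, and so $\varepsilon_j\ge2$.

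Let $m_0$ be the number of $k_j$ which are algebraic over $K'$. We have
\[
\sum_j(h_j+\varepsilon_j)\ge2m-m_0,\qquad
\td\bigl(K'(k_1,\dots,k_m)/K\bigr)\le\tau+m-m_0 .
\]
Combining these bounds with (\ref{lin}), (\ref{len}) and (\ref{exp}) gives
\[
\td(E_m/K)\ \le\ \tau+r-m+\dim(W_m/K).
\]
By (\ref{ax}), the left side is at least $B+\dim(W_m/K)$. Hence $m\le r-B+\tau\le B'+\tau$, which proves (\ref{count}).

\medskip
\noindent{\it v) The lengths.} Under the assumptions of the theorem, $\tau=0$ and $B'\le B$, so $\Phi$ divides $\Phi'$. Now $\Phi'$ is a product over the components of $\G'$, and Laurent polynomials factor uniquely. Thus $\Phi$ divides the factor belonging to one component.

Take a $\Q$-linear map $\chi:\R\to\Q$ which vanishes on the lengths of that component. The difference between the largest and smallest values of $\chi$ on the exponents of a sum is additive under multiplication. It is zero for the factor just chosen, hence also for $\Phi$. As $0$ and $2L_b$ are exponents of $\Phi$, we get $\chi(L_b)=0$. So every $L_b$ lies in the rational span of the lengths of the component. Since $B'\le B$, this component is all of $\G'$, and it has exactly $B$ bonds, with rationally independent lengths. By {\it i)}, $\Phi'$ is irreducible. Both sums have lowest term $1$, and therefore $\Phi'=\Phi$.

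For the rest of this step we use only this equality, the simplicity of $\G'$, and the condition
\begin{equation}
\sum_{e:\ L'_e=\lambda}c'_e\neq0\qquad\mbox{for every bond length $\lambda$ of $\G'$.}
\label{nc}
\end{equation}
It holds here because the lengths are distinct.

Let $C$ and $C'$ be the cones generated by $L$ and by $L'$ in the rational vector space $Y$. They contain no line, so each is generated by its extreme rays. Every $2L_b$ is an exponent of $\Phi'$, whence $C\subset C'$. Conversely, an exponent on an extreme ray of $C'$ can arise only from bonds whose lengths lie on that ray. Let $\lambda$ be the smallest of these lengths. Monomials of degree three or more in these bonds give exponents of at least $3\lambda$. By (\ref{low}) and (\ref{nc}), $2\lambda$ is an exponent of $\Phi'=\Phi$, so the ray lies in $C$.

Thus $C=C'$. The extreme rays of $C$ are those of the $L_b$, and the only non-zero exponent of $\Phi$ on such a ray is $2L_b$. Hence $\G'$ has a bond of length $L_b$ for every $b$.

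\medskip
\noindent{\it vi) The connectivity.} Since $B'\le B$, the graph $\G'$ has no other bonds. Label its bonds so that $L'=L$. Rational independence turns $\Phi'=\Phi$ into $P'=P$. By (\ref{plane}), two bonds are adjacent in $\G'$ exactly when they are adjacent in $\G$. This is the polynomial form of the test by orbits of period four in \cite{GS}. In particular, $\G'$ is connected.

Whitney's theorem \cite{Whi} (see also \cite[Theorem 8.3]{Har} and its proof) says that a bijection between the bonds of two connected simple graphs which preserves adjacency in both directions is induced by an isomorphism, provided one of the graphs has at least five vertices. This settles the first alternative of the theorem.

For standard graphs, the coefficient of $z_az_bz_c$ with distinct $a,b,c$ is $-16/(v_iv_jv_l)$ if these bonds form a triangle with vertices $i,j,l$, and zero otherwise. So $P$ also identifies the triangles. A set of pairwise adjacent bonds either is a triangle or has a common vertex. Hence $P$ determines the maximal sets of bonds with a common vertex, which are the stars of the vertices of valence at least two. A bond lying in two stars joins their centres, and a bond lying in only one ends at a vertex of valence one. This determines the graph and completes the proof. $\square$

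\medskip

Step {\it iv)} placed no restriction on $\G'$. It therefore yields more, namely a statement about competitors of any size and with unknown vertex conditions.

\medskip
\noindent{\it Theorem 2:} Let $\G'$ be any finite graph, and let $\tau$ be the transcendence degree of its parameters over $K$. If $\G$ and $\G'$ share more than $B'+\tau$ distinct wavenumbers, then every wavenumber of $\G$ is a wavenumber of $\G'$. The conclusion of Theorem 1 then holds as well, provided that

\noindent -- $\G'$ is simple and properly connecting,

\noindent -- either $B'\le B$, or ${\cal L}'\le{\cal L}$ and (\ref{nc}) holds,

\noindent -- $\G$ has at least five vertices, or both graphs are standard.
\medskip

By (\ref{count}), $\Phi'=\Phi\Psi$ with $\Psi\in{\cal A}$. Dividing in increasing order of the exponents shows that $\Psi$ has lowest term $1$, and that its coefficients are polynomials in those of $\Phi$ and $\Phi'$. They have no poles at positive $t$, so the substitution $t=k$, $T^\lambda=\e^{\ii k\lambda}$ proves the first assertion.

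If $B'\le B$, steps {\it v)} and {\it vi)} apply unchanged. In the other case, the largest exponent of $\Phi$ is $2{\cal L}$, because $\det U\ne0$, while that of $\Phi'$ is at most $2{\cal L}'$. Hence $\Psi=1$. The second half of {\it v)} finds a bond of each length $L_b$ in $\G'$, and the bound ${\cal L}'\le{\cal L}$ leaves no room for others. Step {\it vi)} finishes the argument. $\square$

\medskip

We note two consequences, for $\G$ with at least five vertices.

First, a simple graph with at most $B$ bonds has $\sum_iv_i^2=\sum_{[i,j]}(v_i+v_j)\le B(B+1)$, where the second sum is over the bonds. So $\tau\le B^2+2B$. Thus $B^2+3B+1$ wavenumbers suffice even when the properly connecting vertex conditions and the magnetic phases of $\G'$ are completely unknown.

Second, suppose that the $n$th wavenumbers of $\G$ and $\G'$ agree for infinitely many $n$, however sparse. Weyl's law gives ${\cal L}'={\cal L}$. Such data therefore determine $\G$ among all simple, properly connecting graphs satisfying (\ref{nc}), with no bound on the number of bonds. Condition (\ref{nc}) holds whenever the lengths are merely distinct. It also holds, for arbitrary lengths, in standard graphs without Neumann vertices of valence one, since all $c'_e$ are then positive.

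\section{Application to graphs with leads}

Now attach semi-infinite leads to the vertices, any number to each. The scattering phase of such a system, known at all wavenumbers, was used in \cite{GS} to recover the compact part. We show that finitely many resonances are enough.

Let $B$ count only the finite bonds, and form $U$ from the blocks of the vertex matrices which connect finite bonds to finite bonds. ``Properly connecting'' now refers to these blocks, and valences include the leads. The matrix $U$ need not be unitary. The {\it resonances} are the zeros of (\ref{sec}) in the complex plane \cite{KS00}. As before, the compact part of $\G$ is connected, simple and properly connecting, with $B\ge2$ and generic lengths.

\medskip
\noindent{\it Theorem 3:} Let the compact parts of $\G$ and $\G'$ satisfy the three conditions of Theorem 1. Then they are isomorphic, with equal bond lengths, provided that either

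\noindent -- the graphs share $B+1$ resonances, no two equal up to sign, or

\noindent -- both graphs are standard, and they share $\lfloor B/2\rfloor+1$ distinct resonances with ${\rm Re}\,k>0$ and ${\rm Im}\,k<0$.

\noindent If both graphs are standard, corresponding vertices also carry equal numbers of leads.
\medskip

The first case is covered by steps {\it i)}--{\it vi)}, which assumed neither that $U$ is unitary nor that $k$ is real. In the second case $U$ and $U'$ are real and constant, so each common resonance $k$ is accompanied by $-\bar k$. This gives at least $B+1$ distinct common zeros in the open lower half-plane, and the first case applies.

For the last assertion we use $P'=P$. If two finite bonds $a,b$ meet at the vertex $i$, then $v_i\ge3$ and
\[
\frac{c_{ab}}{c_ac_b}=\frac{4}{(v_i-2)^2},
\]
which fixes $v_i$. Every other vertex $j$ is joined to such a vertex by a bond $b$. Then $c_b/(2/v_i-1)$ is the reflection amplitude at $j$, and it fixes $v_j$. Subtracting the number of finite bonds from each valence gives the number of leads. $\square$

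\section{Examples of graphs with $B$ common eigenvalues}

We return to compact graphs and show that the count cannot be improved, for any choice of the eigenvalues. Let $\G$ be as in Section 2, and let $k_1,\dots,k_{M+1}$ be any distinct wavenumbers of $\G$. Fix any connected, simple, properly connecting graph $\G'$ with $M\ge2$ bonds and parameters in $K$. We shall construct arbitrarily large lengths $L'$ for which the common wavenumbers of $\G$ and $\G'$ are exactly $k_1,\dots,k_M$.

Since $U'(k_j)$ is unitary and of even size, the functions
\[
f_j(\theta)=\bigl(\det U'(k_j)\bigr)^{-1/2}\,\e^{-\ii\sum_e\theta_e}\,P'(k_j;\e^{\ii\theta}),\qquad\theta\in\R^M,
\]
are real. They are $2\pi$-periodic in each variable. We first check that for each $j$ and each non-zero $\alpha\in\R^M$ there is a point with $f_j=0$ and $\alpha\cdot\nabla f_j\neq0$.

Freeze the vertex matrices of $\G'$ at $k_j$. They remain properly connecting, because $k_j\notin K$. Give the frozen graph lengths $L''$ which are generic over $\ecl(K\cup\{k_j,\alpha_1,\dots,\alpha_M\})$. Take one of its wavenumbers $\kappa$ and put $\theta=\kappa L''$, so that $f_j(\theta)=0$. If $\alpha\cdot\nabla f_j(\theta)$ vanished, step {\it ii)} would make $\sum_e\alpha_ez_e\,\partial P'/\partial z_e$ a constant multiple of $P'$. This is impossible: that polynomial has no constant term, yet it contains the terms $-2\alpha_ec'_ez_e^2$.

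Taking $\alpha$ orthogonal to the gradients already chosen, we obtain successively points $\theta^{(1)},\dots,\theta^{(M)}$ with $f_j(\theta^{(j)})=0$ and linearly independent gradients $\nabla f_j(\theta^{(j)})$. Choose also $\theta^{(M+1)}$ with $f_{M+1}(\theta^{(M+1)})\ne0$.

By {\it iii)}, the $k_j$ are rationally independent. Kronecker's theorem, applied to each coordinate, gives vectors $X\in\R^M$ with arbitrarily large entries such that
\[
k_jX\equiv\theta^{(j)}+\delta^{(j)}\pmod{2\pi},\qquad j=1,\dots,M+1,
\]
with errors $\delta^{(j)}$ as small as we please. At $\delta=0$, the system
\[
f_j\bigl(\theta^{(j)}+\delta^{(j)}+k_jx\bigr)=0,\qquad j=1,\dots,M,
\]
has the solution $x=0$, with invertible Jacobian. By the implicit function theorem it has a small solution $x$ for all small $\delta$. With the lengths $L'=X+x$, the numbers $k_1,\dots,k_M$ are wavenumbers of $\G'$, and $k_{M+1}$ is not. By Theorem 2 there are no further common wavenumbers.

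The threshold in Theorem 2 is therefore sharp when $\tau=0$. In particular, take $M=B$ and give $\G'$ the connectivity and the vertex conditions of $\G$. Then any $B$ eigenvalues of $\G$ also occur in the spectra of infinitely many non-isometric graphs of the same type, so $B+1$ cannot be lowered in Theorem 1.

Finally, the restrictions on the shape of $\G'$ in Theorem 1 cannot simply be omitted. The spectrum of a Neumann star with lengths $L_b$ is contained in that of two vertices joined by $B$ parallel bonds of lengths $2L_b$, as one sees by reflecting the eigenfunctions. The spectrum of a simple graph with a cycle is contained in that of a connected double cover, which is simple but has $2B$ bonds.

\begin{thebibliography}{99}
\bibitem{Kac} M. Kac, Can one hear the shape of a drum?, {\it Amer. Math. Monthly} {\bf 73} (1966) 1--23.
\bibitem{GS} B. Gutkin and U. Smilansky, Can one hear the shape of a graph?, {\it J. Phys. A} {\bf 34} (2001) 6061--6068.
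\bibitem{KN} P. Kurasov and M. Nowaczyk, Inverse spectral problem for quantum graphs, {\it J. Phys. A} {\bf 38} (2005) 4901--4915.
\bibitem{KPS} V. Kostrykin, J. Potthoff and R. Schrader, Heat kernels on metric graphs and a trace formula, arXiv:math-ph/0701009.
\bibitem{Now} M. Nowaczyk, Inverse spectral problem for quantum graphs with rationally dependent edges, in {\it Operator Theory, Analysis and Mathematical Physics}, Birkh\"auser, 2007.
\bibitem{Kur} P. Kurasov, {\it Spectral Geometry of Graphs}, Birkh\"auser, 2024.
\bibitem{Law} M. \L awniczak et al., Hearing Euler characteristic of graphs, {\it Phys. Rev. E} {\bf 101} (2020) 052320.
\bibitem{LS} C. L\'ena and A. Serio, Concrete method for recovering the Euler characteristic of quantum graphs, arXiv:2002.02911.
\bibitem{Alon} L. Alon, Generic Laplacian eigenfunctions on metric graphs, arXiv:2203.16111.
\bibitem{Ax} J. Ax, On Schanuel's conjectures, {\it Ann. of Math.} {\bf 93} (1971) 252--268.
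\bibitem{Kir} J. Kirby, Exponential algebraicity in exponential fields, {\it Bull. London Math. Soc.} {\bf 42} (2010) 879--890; arXiv:0810.4285.
\bibitem{DMT} P. D'Aquino, A. Macintyre and G. Terzo, From Schanuel's conjecture to Shapiro's conjecture, {\it Comment. Math. Helv.} {\bf 89} (2014) 597--616.
\bibitem{Str} Structure of common zeros of exponential polynomials, arXiv:2612.14963.
\bibitem{BKW} M. Bays, J. Kirby and A. J. Wilkie, A Schanuel property for exponentially transcendental powers, {\it Bull. London Math. Soc.} {\bf 42} (2010) 917--922.
\bibitem{KS99} T. Kottos and U. Smilansky, Periodic orbit theory and spectral statistics for quantum graphs, {\it Ann. Phys.} {\bf 274} (1999) 76--124.
\bibitem{KoS} V. Kostrykin and R. Schrader, Kirchhoff's rule for quantum wires, {\it J. Phys. A} {\bf 32} (1999) 595--630.
\bibitem{Whi} H. Whitney, Congruent graphs and the connectivity of graphs, {\it Amer. J. Math.} {\bf 54} (1932) 150--168.
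\bibitem{Har} F. Harary, {\it Graph Theory}, Addison-Wesley, 1969.
\bibitem{KS00} T. Kottos and U. Smilansky, Chaotic scattering on graphs, {\it Phys. Rev. Lett.} {\bf 85} (2000) 968--971.
\end{thebibliography}

\end{document}
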